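\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\Lp}{L^p(X,\m)}
\newcommand{\Lq}{L^q(X,\m)}
\newcommand{\sobolev}{H^{1,p}(X)}
\newcommand{\chp}{\mathsf{Ch}_p}
\newcommand{\sphere}{\mathrm{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\lpnorm}[1]{\lVert #1\rVert_{L^p}}
\newcommand{\lqnorm}[1]{\lVert #1\rVert_{L^q}}
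\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textbf{#1}}:}

\begin{document}

\title[Convex combinations and $p$-Laplacian eigenvalues]
{Convex combinations and $p$-Laplacian eigenvalues on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47J10; Secondary 49J35, 49J52}
\keywords{$p$-Laplacian; metric measure space; Cheeger energy; Krasnoselskii genus}

\begin{abstract}
We give a short proof of Shimoyama's Ljusternik--Schnirelman theorem for the $p$-Laplacian on a metric measure space: if the Sobolev embedding into $L^p$ is compact, then the finite Krasnoselskii min-max values of the Cheeger energy are eigenvalues, with the expected multiplicity.
The mirror flow of the original proof is replaced by an explicit finite sum.
The argument needs one finite subcover, convexity and Tietze's extension theorem, and it applies to every $p\in(1,+\infty)$ rather than only to $p\ge2$.
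\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To prove that a min-max value is critical, one has to lower the energy of non-critical points in a continuous way.
This is usually done by a flow, and for a nonsmooth energy the construction of the flow can be the largest part of the proof.
The purpose of this note is to show that, for the $p$-Laplacian on a metric measure space, convex combinations of finitely many fixed functions are enough.

On a smooth bounded Euclidean domain the $p$-Dirichlet energy is of class $C^1$ on $W^{1,p}$, so classical Ljusternik--Schnirelman theory produces a sequence of eigenvalues: see~\cite{Le,Struwe}.
On a metric space $(X,\dist)$ with a finite Borel measure $\m$, the corresponding functional is the $p$-Cheeger energy $\chp$, which may fail to be differentiable on its domain $\sobolev$.
One can still define
\begin{equation}\label{eq:minmax}
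    \lambda_{k,p}\coloneqq\inf_{A\in\F_k}\sup_A p\chp ,
\end{equation}
where $\F_k$ is the family of closed symmetric subsets $A$ of the unit sphere $\sphere$ of $\Lp$ whose Krasnoselskii genus $\gamma(A)$ is at least $k$.
Under a compactness assumption, Ambrosio--Honda--Portegies~\cite{AHP} used Hilbertian gradient flows to prove that these numbers are eigenvalues when $p=2$, and they asked about $p\ne2$.
Shimoyama~\cite[Theorems~1.1 and~5.24]{Shimoyama} settled the case $p\ge2$ by means of mirror flows.

We prove that theorem, including its multiplicity statement, for all $p>1$.

\begin{theorem}\label{thm:main}
    Let $p\in(1,+\infty)$, and suppose that the inclusion of $\sobolev$ into $\Lp$ is compact.
    Let $k,\ell\ge1$ be integers such that
    \[
        \lambda\coloneqq\lambda_{k,p}=\dots=\lambda_{k+\ell-1,p}<+\infty .
    \]
    Then the set
    \[
        K_\lambda\coloneqq\{f\in\sphere\mid\Delta_pf=-\lambda|f|^{p-2}f\}
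    \]
    is compact and symmetric, and $\gamma(K_\lambda)\ge\ell$.
    Consequently every finite $\lambda_{k,p}$ is an eigenvalue of $\Delta_p$, and $K_\lambda$ is infinite when $\ell\ge2$.
\end{theorem}

The idea is as follows.
Write $J_p(f)\coloneqq|f|^{p-2}f$, so that $\{v\mid\inner{J_p(f)}{v}=1\}$ is the hyperplane tangent to $\sphere$ at $f$.
If $p\chp(f)\le\lambda$ and $f\notin K_\lambda$, then some $v$ with $p\chp(v)<\lambda$ lies strictly beyond this hyperplane.
By compactness, a finite symmetric set $V$ of such functions serves for all these $f$ outside a neighborhood of $K_\lambda$.
We then put
\[
    h(f)\coloneqq\sum_{v\in V}\bigl(\inner{J_p(f)}{v}-1\bigr)^+\,v .
\]
When it is nonzero, $h(f)$ is a multiple of a convex combination of points beyond the hyperplane.
This combination has norm at least $1$, so its Rayleigh quotient is at most $\max_V p\chp<\lambda$.

The map $h$ is visibly odd and continuous, and the gain in energy is uniform because $V$ is finite.
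These two observations replace the existence, uniqueness, continuous dependence and energy dissipation of the flow in~\cite{Shimoyama}, as well as the Palais--Smale property and the crossing-time estimate used there.
No result of~\cite{AHP,Shimoyama} enters our proof.
The theorems of~\cite{Shimoyama} about mirror flows themselves, such as their large time behavior, are separate results and are not treated here.

Several ingredients have earlier sources.
Gluing finitely many comparison points by a partition of unity, and estimating the nonsmooth term by convexity, is the device behind Szulkin's deformation lemma~\cite[Proposition~2.3]{Szulkin}.
There it gives a small displacement; here the tangent hyperplane lets us go all the way to the convex combination.
The use of a single map that lowers the Rayleigh quotient, in place of a flow, goes back to Coffman~\cite{Coffman69,Coffman71}.
His map is a step of nonlinear inverse iteration, a scheme studied for convex homogeneous functionals in~\cite{HL,LFT}.
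That route would require us to solve an auxiliary minimization problem and to check uniqueness, continuity and a uniform gain, none of which is an issue for $h$.
Proposition~\ref{prop:characterization} is a form of the standard description of the subdifferential of a seminorm by its dual norm: compare~\cite{LFT,TZ}.
Finally, general critical point theories for nonsmooth functionals, with applications to eigenvalue problems, can be found in~\cite{Szulkin,DM94,DM18}.
We do not use them, and we do not claim that the range $1<p<2$ is beyond their reach; our contribution is the elementary argument.

Section~\ref{sec:preliminaries} fixes the definitions, and Section~\ref{sec:proof} contains the whole proof.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Cheeger energy and \texorpdfstring{$p$}{p}-Laplacian}

Let $p\in(1,+\infty)$ and $q\coloneqq p/(p-1)$, and write $\inner{\xi}{f}\coloneqq\int_X\xi f\dd\m$ for $\xi\in\Lq$ and $f\in\Lp$.
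The duality map $J_p\colon\Lp\to\Lq$ is odd and continuous, and
\begin{equation}\label{eq:duality}
    \inner{J_p(f)}{f}=\lqnorm{J_p(f)}=1\quad\text{for each }f\in\sphere .
\end{equation}

The $p$-Cheeger energy $\chp\colon\Lp\to[0,+\infty]$ is the lower semicontinuous envelope of the functional $\frac1p\int_X(\operatorname{lip}f)^p\dd\m$ on bounded Lipschitz functions, where $\operatorname{lip}f$ is the local Lipschitz constant.
Equivalently, it is $\frac1p\int_X|\mathrm{D}f|_*^p\dd\m$ with $|\mathrm{D}f|_*$ the minimal relaxed slope: see~\cite[Section~4]{AGS}.
We set
\[
    E\coloneqq p\chp,\qquad
    \Sigma^c\coloneqq\{f\in\sphere\mid E(f)\le c\}\quad\text{for }c\in\R .
\]
By construction, $E$ is convex and lower semicontinuous, and $E(tf)=|t|^pE(f)$ for $t\ne0$.
In particular, each $\Sigma^c$ is closed and symmetric.
The space $\sobolev\coloneqq\{E<+\infty\}$ carries the norm $(\lpnorm{f}^p+E(f))^{1/p}$, so under the hypothesis of Theorem~\ref{thm:main} each $\Sigma^c$ is compact in $\Lp$.

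The subdifferential $\partial\chp(f)$ at $f\in\sobolev$ consists of those $\xi\in\Lq$ for which
\begin{equation}\label{eq:subgradient}
    E(u)\ge E(f)+p\inner{\xi}{u-f}\quad\text{for each }u\in\Lp .
\end{equation}
For such $\xi$, the function $t\mapsto t^pE(f)-pt\inner{\xi}{f}$ on $(0,+\infty)$ is minimal at $t=1$.
Differentiating gives Euler's identity
\begin{equation}\label{eq:euler}
    \inner{\xi}{f}=E(f)\quad\text{for each }\xi\in\partial\chp(f).
\end{equation}

\begin{definition}[$p$-Laplacian and eigenvalues]
    When the closed convex set $\partial\chp(f)$ is nonempty, $-\Delta_pf$ denotes its unique element of least $L^q$-norm.
    We call $\lambda$ an \textit{eigenvalue} if $\Delta_pf=-\lambda J_p(f)$ for some nonzero $f\in\sobolev$.
\end{definition}

\subsection{Krasnoselskii genus}

Only the definition of the genus will be needed.

\begin{definition}[Krasnoselskii genus]
    For a closed symmetric set $A\subset\sphere$, let $\gamma(A)$ be the least integer $n\ge0$ that admits an odd continuous map $A\to\R^n\setminus\{0\}$, or $+\infty$ if there is none.
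\end{definition}

Here $\R^0=\{0\}$ and the empty map is allowed, so $\gamma(A)=0$ exactly when $A=\emptyset$.
With this convention, empty sets need no separate treatment below.

\section{\texorpdfstring{$p$}{p}-Laplacian eigenvalues by convex combinations}\label{sec:proof}

\subsection{Characterization of eigenfunctions by tangent hyperplanes}

For $v\in\Lp$, let
\[
    O_v\coloneqq\{f\in\sphere\mid\inner{J_p(f)}{v}>1\}.
\]
This is an open subset of $\sphere$, which one may picture as the part of the sphere visible from $v$.

\begin{proposition}\label{prop:characterization}
    For every $\lambda\in[0,+\infty)$,
    \[
        K_\lambda=\Sigma^\lambda\setminus\bigcup_{E(v)<\lambda}O_v .
    \]
\end{proposition}

\begin{proof}
    Let $f\in\sphere$.
    If $\lambda J_p(f)\in\partial\chp(f)$, then \eqref{eq:duality} and \eqref{eq:euler} give
    \[
        \lqnorm{\lambda J_p(f)}=\lambda=E(f)=\inner{\xi}{f}\le\lqnorm{\xi}
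        \quad\text{for each }\xi\in\partial\chp(f).
    \]
    Hence $f\in K_\lambda$ if and only if $\lambda J_p(f)\in\partial\chp(f)$, and in that case $E(f)=\lambda$.

    \step{LHS $\subset$ RHS}
    Let $f\in K_\lambda$.
    Then $f\in\Sigma^\lambda$, and if $f\in O_v$, then \eqref{eq:subgradient} yields
    $E(v)\ge\lambda+p\lambda(\inner{J_p(f)}{v}-1)\ge\lambda$.

    \step{LHS $\supset$ RHS}
    Let $f\in\Sigma^\lambda\setminus K_\lambda$.
    Then \eqref{eq:subgradient} fails for $\xi=\lambda J_p(f)$ and some $u$.
    With $t\coloneqq\inner{J_p(f)}{u}$, we obtain
    \[
        0\le E(u)<E(f)+p\lambda(t-1)\le\lambda\bigl(1+p(t-1)\bigr)\le\lambda|t|^p ,
    \]
    the last step by the convexity of $|\cdot|^p$.
    Thus $t\ne0$ and $E(u/t)<\lambda$.
    For small $\varepsilon>0$, the function $v\coloneqq(1+\varepsilon)u/t$ satisfies $E(v)<\lambda$ and $f\in O_v$.
\end{proof}

\subsection{Ljusternik--Schnirelman principle}

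\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Proposition~\ref{prop:characterization} and $O_{-v}=-O_v$, the set $K_\lambda$ is compact and symmetric.
    We may suppose that $n\coloneqq\gamma(K_\lambda)$ is finite.
    Extend an odd continuous map $K_\lambda\to\R^n\setminus\{0\}$ to $\sphere$ by Tietze's theorem and take the odd part of the extension.
    This gives an odd continuous map $g\colon\sphere\to\R^n$ with no zero in $K_\lambda$.

    \step{Covering}
    By Proposition~\ref{prop:characterization}, $\sphere$ is covered by its open subsets
    \[
        \{g\ne0\},\qquad
        O_v\ \text{ with }E(v)<\lambda,\qquad
        \sphere\setminus\Sigma^b\ \text{ with }b>\lambda .
    \]
    Finitely many of them cover the compact set $\Sigma^{\lambda+1}$.
    Hence there are $b\in(\lambda,\lambda+1]$ and a finite set $V\subset\{E<\lambda\}$ such that
    \begin{equation}\label{eq:cover}
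        \Sigma^b\subset\{g\ne0\}\cup\bigcup_{v\in V}O_v .
    \end{equation}
    Since $E$ is even, we may enlarge $V$ so that $V=-V$.
    Fix a real number $a<\lambda$ with $E\le a$ on $V$.

    \step{Averaging}
    For $f\in\sphere$, define
    \[
        w_v(f)\coloneqq\bigl(\inner{J_p(f)}{v}-1\bigr)^+,\qquad
        w(f)\coloneqq\sum_{v\in V}w_v(f),\qquad
        h(f)\coloneqq\sum_{v\in V}w_v(f)\,v .
    \]
    The map $h$ is continuous, and it is odd because $w_v(-f)=w_{-v}(f)$.
    By \eqref{eq:duality} and H\"older's inequality,
    \[
        \lpnorm{h(f)}\ge\inner{J_p(f)}{h(f)}=\sum_{v\in V}w_v(f)\inner{J_p(f)}{v}\ge w(f).
    \]
    Therefore $\{h\ne0\}=\{w>0\}=\bigcup_{v\in V}O_v$.
    On this set $h(f)/w(f)$ is a convex combination of elements of $V$, so the homogeneity and convexity of $E$ give
    \begin{equation}\label{eq:drop}
        E\left(\frac{h(f)}{\lpnorm{h(f)}}\right)\le E\left(\frac{h(f)}{w(f)}\right)\le a .
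    \end{equation}

    \step{Counting}
    Since $a<\lambda_{k,p}$, the set $\Sigma^a$ does not belong to $\F_k$.
    So there is an odd continuous map $\varphi\colon\Sigma^a\to\R^{k-1}\setminus\{0\}$, and it is bounded because $\Sigma^a$ is compact.
    By \eqref{eq:drop}, we can define $H\colon\sphere\to\R^{k-1}$ by
    \[
        H(f)\coloneqq
        \begin{cases}
            \lpnorm{h(f)}\,\varphi\bigl(h(f)/\lpnorm{h(f)}\bigr)&\text{if }h(f)\ne0,\\
            0&\text{if }h(f)=0.
        \end{cases}
    \]
    This map is odd, is continuous since $\varphi$ is bounded, and vanishes only where $h$ does.
    By \eqref{eq:cover}, the odd continuous map $(g,H)\colon\sphere\to\R^{n+k-1}$ has no zero in $\Sigma^b$.
    Since $b>\lambda_{k+\ell-1,p}$, the set $\Sigma^b$ contains some $A\in\F_{k+\ell-1}$.
    Restricting $(g,H)$ to $A$, we conclude that
    \[
        k+\ell-1\le\gamma(A)\le n+k-1 ,
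    \]
    that is, $\gamma(K_\lambda)\ge\ell$.

    In particular $K_\lambda\ne\emptyset$, and the case $\ell=1$ shows that every finite $\lambda_{k,p}$ is an eigenvalue.
    A finite symmetric subset of $\sphere$ has an odd continuous map to $\{-1,1\}$, so $K_\lambda$ is infinite if $\ell\ge2$.
\end{proof}

\begin{remark}
    Extending by Tietze's theorem and pairing two odd maps is the usual proof of the subadditivity of the genus: see~\cite[Chapter~II, Proposition~5.4]{Struwe}.
    We have written it out so that no property of the genus has to be quoted.
\end{remark}

\begin{remark}
    We used only that $E\colon\Lp\to[0,+\infty]$ is convex, lower semicontinuous, even and $p$-homogeneous, and that the sets $\Sigma^c$ are compact.
    The proof therefore also covers the Dirichlet problem on an open set $\Omega\subset X$, whose energy is obtained by relaxing over bounded Lipschitz functions supported in $\Omega$.
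\end{remark}

\end{document}
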